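\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}^1}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Ac}{Across}
\DeclareMathOperator{\Ar}{Around}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{The disjointness gap in Liouville quantum gravity}
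\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liouville quantum gravity (LQG) is a family of random metrics on the plane whose geodesics coalesce like those of the directed landscape. The disjointness gap of two points is the extra length needed to join them by two disjoint paths. Dauvergne and Pankratz showed that this gap encodes geodesic networks in the directed landscape, and left open whether it is ever non-zero in LQG. We show that it is not. For every $\gamma\in(0,2)$, almost surely any two points are joined by arbitrarily many disjoint paths of nearly minimal length. The same holds in the Brownian sphere. We also find the rate at which the gap closes: for fixed endpoints, the cost of keeping two paths $\ep$ apart has order $1/\log\ep^{-1}$. Simultaneously for all endpoints, this cost is $(\log\ep^{-1})^{-1+o(1)}$ if all geodesics share a segment, and is polynomially small otherwise.
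\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Liouville quantum gravity (LQG) is a family of random surfaces, indexed by $\gamma\in(0,2)$, which is expected to describe random planar maps at large scales. It was introduced in physics by Polyakov \cite{Pol81}. Its area measure was constructed in \cite{DS11} and its distance function in \cite{DDDF20,GM21}. For $\gamma=\sqrt{8/3}$, the metric had been built earlier by Miller and Sheffield \cite{MS20,MS21}. They identified the LQG sphere with the Brownian sphere, which is the scaling limit of uniform quadrangulations \cite{LG13,Mie13}. We refer to \cite{DDG22} for a survey.

Fix $\gamma\in(0,2)$ and let $h$ be a whole-plane Gaussian free field. The \textbf{LQG metric} $D=D_h$ is a random length metric on $\C$, obtained formally by weighting Euclidean length by $e^{\xi h}$ for a constant $\xi=\xi(\gamma)>0$. We write $|\tau|$ for the $D$-length of a path $\tau$. A path from $p$ to $q$ is a \textbf{geodesic} if its length is $D(p,q)$.

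Geodesics in this metric are scarce. Two fixed points are joined by only one \cite{MQ20}, geodesics towards a fixed point merge before they reach it \cite{LG10,GM20a}, and a geodesic cannot be approximated by other geodesics without being overlapped by them \cite{MQ25,BK25}. See \cite{AKM17,Gwy21,BK26,BGH26} for more on geodesic networks and related exceptional sets. The same features appear in the directed landscape, the scaling limit of random metrics in the KPZ class \cite{DOV22,Dau23}.

In the directed landscape, nearly optimal paths are also forced to overlap. To ask whether this happens in LQG, for $p\ne q$ and $k\ge2$ define the \textbf{disjointness gap}
$$
\G_k(p,q)=\inf_{\tau_1,\dots,\tau_k}\big(|\tau_1|+\dots+|\tau_k|\big)-kD(p,q),
$$
where the paths $\tau_i$ go from $p$ to $q$ and are pairwise disjoint apart from their endpoints. The landscape analogue of $\G_2$ is positive at a typical pair of points, where it is distributed as a multiple of the gap between the top two Airy lines \cite{DZ21}; see also \cite{Bha24}. Dauvergne and Pankratz \cite{DP26} proved that it determines the geodesic networks between two fixed times. They left open whether the gap is ever non-zero in LQG, and suggested that a finer quantity might be needed there.

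The aim of this paper is to settle the question and to supply such a quantity. Our first theorem shows that the analogy between the two models breaks down here.

\begin{theorem}\label{T:zero}
Let $\gamma\in(0,2)$. Almost surely, $\G_k(p,q)=0$ for all $k\ge2$ and all distinct $p,q\in\C$.
\end{theorem}

In particular, the infimum defining $\G_k$ is attained only at those exceptional pairs which are joined by $k$ disjoint geodesics. In the directed landscape, the corresponding optimum is always attained \cite{DZ21}.

\subsection{Applications}

The proof of Theorem \ref{T:zero} is local, so it passes to the Brownian sphere and from there to planar maps. The following corollary is proved in Section \ref{S:applications}.

\begin{corollary}\label{C:maps}\quad
\begin{enumerate}
\item Almost surely, in the Brownian sphere, $\G_k(p,q)=0$ for all $k\ge2$ and all $p\ne q$.
\item Fix $k\ge2$ and $\eta>0$. With probability tending to $1$, a uniform quadrangulation with $n$ faces has the following property. Any two vertices $u,v$ are joined by $k$ paths of length at most $d(u,v)+\eta n^{1/4}$, no two of which share a vertex at distance more than $\eta n^{1/4}$ from $\{u,v\}$.
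\end{enumerate}
\end{corollary}

\subsection{The regularized gap}

To obtain a non-trivial quantity, we require the paths to keep a definite distance from each other away from their endpoints. For $\eta\in(0,1/2)$, let $M_\eta=M_\eta(p,q)$ be the set of points at distance at least $\eta D(p,q)$ from both $p$ and $q$. For $\ep>0$, define the \textbf{regularized gap}
$$
\G_{\ep,\eta}(p,q)=\inf\big\{|\tau_1|+|\tau_2| : D(\tau_1\cap M_\eta,\tau_2\cap M_\eta)\ge\ep\big\}-2D(p,q),
$$
where again $\tau_1,\tau_2$ are paths from $p$ to $q$. This is non-decreasing in $\ep$. We determine its order of magnitude.

\begin{theorem}\label{T:rate}
Fix $\gamma\in(0,2)$, $p\ne q$ and $\eta\in(0,1/2)$. Then
$$
\lim_{K\to\infty}\liminf_{\ep\to0}\ \P\left(\frac{K^{-1}}{\log\ep^{-1}}\le\G_{\ep,\eta}(p,q)\le\frac{K}{\log\ep^{-1}}\right)=1.
$$
\end{theorem}

A \textbf{bottleneck} for $(p,q)$ is a non-degenerate arc contained in every geodesic from $p$ to $q$. Between fixed times in the directed landscape, the gap is positive exactly when there is a bottleneck; these are the network types I--III of \cite{DP26}. In LQG, the same distinction is visible in the rate of decay.

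\begin{theorem}\label{T:networks}
For each $\gamma\in(0,2)$ there is $c>0$ such that almost surely, the following hold for all $p\ne q$.
\begin{enumerate}
\item If $(p,q)$ has a bottleneck, then for all small enough $\eta$ we have $\G_{\ep,\eta}(p,q)=(\log\ep^{-1})^{-1+o(1)}$ as $\ep\to0$.
\item If $(p,q)$ has no bottleneck, then for every $\eta$ we have $\G_{\ep,\eta}(p,q)\le\ep^c$ for all small enough $\ep$.
\end{enumerate}
\end{theorem}

\subsubsection*{A note on the proofs}

The heuristic is as follows. Near a typical point of a geodesic, each dyadic scale offers a detour of relative cost at most $\de$ with probability of order $\de$. The best of $N$ scales therefore has relative cost of order $1/N$. Since the geodesic has finite length, the total cost is also of order $1/N$. In the directed landscape, a detour of duration $s$ has cost of order $s^{1/3}$, so moving to smaller scales does not help.

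For the upper bound, we show that a perturbation of $h$ of uniform size $O(1/N)$, spread over $N$ scales, can move the geodesic off a typical point. This step is in the spirit of Russo's formula and of geometric influences \cite{KMS12}. We then assemble the detours by a metric version of the augmenting path method for shortest disjoint paths \cite{Suu74}. For the lower bound, we show that a cheap separated pair produces many geodesic segments which are nearly tied with the geodesic, and that such ties are rare. Good annuli and Cameron--Martin shifts by bump functions are standard tools from \cite{MQ20,GM20b,GM21}.

\subsubsection*{Future directions}

We expect that $\log(\ep^{-1})\G_{\ep,\eta}(p,q)$ converges to a constant $c_\gamma$ times the total length of the bottlenecks in $M_\eta$, but we do not prove that a limit exists. Our detours may also lie on either side of the geodesic. It would be interesting to show that one side suffices.

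\subsubsection*{Outline of the paper}

Section \ref{S:background} collects known facts. Section \ref{S:field} bounds the law of the field near a geodesic, uniformly over scales. Section \ref{S:upper} constructs separated paths. Theorem \ref{T:zero} is proved in Section \ref{S:zero} and Corollary \ref{C:maps} in Section \ref{S:applications}. Section \ref{S:lower} contains the lower bound, and Section \ref{S:all} completes the proofs of Theorems \ref{T:rate} and \ref{T:networks}.

\subsubsection*{Common notation}

We write $B(w,r)$ for a closed Euclidean disc, $aB$ for the concentric dilation of a disc $B$, and $\A(w;r,s)$ for an open annulus. The symbol $\diam$ is Euclidean, and $\cH$ is one-dimensional Hausdorff measure for $D$. A \textbf{circuit} in an annulus is a closed path in it which separates the two boundary circles. We let $\Ar(w;r,s)$ be the infimum of the lengths of circuits in $\A(w;r,s)$, and $\Ac(w;r,s)$ the $D$-distance between the boundary circles.

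Paths are parametrized by length. When $p,q$ are given, we set $L=D(p,q)$, let $\pi:[0,L]\to\C$ be a geodesic from $p$ to $q$, and put
$$
u(y)=D(y,\pi),\qquad \Phi(y)=D(p,y)+D(y,q)-L.
$$
The \textbf{excess} of a path $\tau$ from $y$ to $y'$ is $\exc(\tau)=|\tau|-D(p,y')+D(p,y)$. It lies in $[0,2|\tau|]$, is additive under concatenation, and equals $|\tau|-L$ if $\tau$ goes from $p$ to $q$.

\section{Background}\label{S:background}

\subsection{The free field and the LQG metric}

Let $h_r(w)$ be the average of $h$ on $\partial B(w,r)$. We normalize $h$ by $h_1(0)=0$, so that
$$
h^{w,r}:=h(w+r\,\cdot)-h_r(w)
$$
has the law of $h$. Normalizing on a different circle adds a random constant to $h$.

Let $B$ be a disc which misses the normalizing circle, and let $\F_B$ be generated by the field outside $B$. By the Markov property, $h|_B$ is the sum of an $\F_B$-measurable harmonic function $\fh_B$ and a zero-boundary free field independent of $\F_B$. The value of $\fh_B$ at the centre is the average of $h$ on $\partial B$. If $\phi$ is smooth and supported in $B$, the Cameron--Martin formula says that for $Y\ge0$,
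\begin{equation}\label{E:CM}
\E Y(h)=\E\Big[Y(h+t\phi)\exp\big(-t(h,\phi)_\nabla-t^2\|\phi\|_\nabla^2/2\big)\Big].
\end{equation}
In particular,
\begin{equation}\label{E:CM2}
\E\big[Y(h+t\phi);\ |(h,\phi)_\nabla|\le A\big]\le e^{|t|A+t^2\|\phi\|_\nabla^2/2}\,\E Y(h).
\end{equation}
The Dirichlet norm $\|\phi\|_\nabla$ is invariant under translations and dilations.

\begin{theorem}[\cite{GM21,DFGPS20}]\label{T:axioms}
Let $Q=2/\gamma+\gamma/2$. The LQG metric has the following properties.
\begin{enumerate}
\item Almost surely, $D_h$ is a length metric inducing the Euclidean topology, and closed $D_h$-balls are compact.
\item (Locality) For each open $U$, the internal metric $D_h(\cdot,\cdot;U)$ is determined by $h|_U$.
\item (Weyl scaling) Almost surely, for all continuous $f$, the $D_{h+f}$-length of a path is the integral of $e^{\xi f}$ with respect to its $D_h$-length.
\item For fixed $w,r$, almost surely $D_h(w+r\,\cdot,w+r\,\cdot)=\m(w,r)D_{h^{w,r}}$, where $\m(w,r)=r^{\xi Q}e^{\xi h_r(w)}$.
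\end{enumerate}
\end{theorem}

\begin{lemma}\label{L:moments}
For fixed $0<r<s$, the variables $\Ar(0;r,s)$ and $1/\Ac(0;r,s)$ have finite moments of all positive orders. Moreover, if $r'\le r$ and $|w'-w|\le20r$, then for every $b\ge 1$ the ratio $\m(w',r')/\m(w,r)$ and its reciprocal have $L^b$ norm at most $C_b(r/r')^{C_b}$.
\end{lemma}

\begin{proof}
By \cite[Proposition 3.1]{DFGPS20}, the internal distance in a domain between two disjoint non-degenerate continua has superpolynomial upper and lower tails. This gives the first claim, since a circuit can be assembled from finitely many such crossings. For the second, the logarithm of the ratio is Gaussian with mean and variance $O(1+\log(r/r'))$.
\end{proof}

\subsection{Good annuli}

\begin{lemma}[{\cite[Lemma 3.1]{GM20b}}]\label{L:annuli}
For every $a>0$ there are $\mathsf p_a<1$ and $C_a$ with the following property. Let $\rho_1,\dots,\rho_J$ be a geometric sequence of ratio $8$. Let $E_j$ be an event of probability at least $\mathsf p_a$ determined by $h|_{\A(w;\rho_j,5\rho_j)}$ modulo additive constants. Then the probability that fewer than $J/2$ of the $E_j$ occur is at most $C_ae^{-aJ}$.
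\end{lemma}

Fix a smooth $\psi:\C\to[0,1]$ which equals $1$ on $\A(0;2,3)$ and is supported in $\A(0;1,4)$. Set $\psi_{w,\rho}=\psi((\cdot-w)/\rho)$. We call $(w,\rho)$ \textbf{$(k,A)$-good} if $|(h,\psi_{w,\rho})_\nabla|\le A$ and the annulus $\A(w;4\rho,5\rho)$ contains $k$ disjoint circuits, each of length at most $A\cdot\Ac(w;2\rho,3\rho)$. This event has the measurability required in Lemma \ref{L:annuli}. Its probability does not depend on $(w,\rho)$ and tends to $1$ as $A\to\infty$.

\subsection{The almost sure set}

There are constants $\kappa>1$ and $A_1,A_2,\dots$, depending only on $\gamma$, such that the following properties hold on an event $\Omega$ of probability one.

\begin{enumerate}[label=\textbf{P.\arabic*},ref=P.\arabic*]
\item\label{P:holder} \textit{H\"older continuity} \cite[Theorem 1.7]{DFGPS20}. On each compact set, $|z-w|^\kappa\le D(z,w)\le|z-w|^{1/\kappa}$ whenever $|z-w|$ is small enough.
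\item\label{P:unique} \textit{Unique rational geodesics} \cite[Theorem 1.2]{MQ20}. Two rational points are joined by a unique geodesic, which we call \textbf{rational}. Uniqueness also holds almost surely for any fixed pair.
\item\label{P:good} \textit{Good annuli are everywhere.} For every $k$, every compact $K$ and all large $n$, each $z\in K$ satisfies $|z-w|<\rho/2$ for some $(k,A_k)$-good pair $(w,\rho)$ with $8^{-2n}\le\rho\le8^{-n}$.
\item\label{P:strong} \textit{Strong confluence} \cite{BK25}. If geodesics $\pi_n$ converge to a geodesic $\pi$ in Hausdorff distance, then any compact subset of $\pi$ which avoids its endpoints lies in $\pi_n$ for all large $n$.
\end{enumerate}

For \ref{P:good}, apply Lemma \ref{L:annuli} with $a=10$ and $J=n$ at each point of $\frac128^{-2n}\Z^2\cap B(0,n)$, and use Borel--Cantelli. Property \ref{P:strong} is not used until Section \ref{S:lower}.

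\section{The field near a geodesic}\label{S:field}

In this section and the next, $p\ne q$ are fixed. The geodesic $\pi$ visits atypical parts of the field. We show that at any one scale this bias is bounded, however small the scale is. For related absolute continuity results along infinite geodesics, see \cite{BBG24}.

For a closed dyadic square $S$, let $w_S$ be its centre and let $r_S$ be twice its side length. Set
$$
B_S=B(w_S,r_S),\qquad h^S=h^{w_S,r_S},\qquad \m_S=\m(w_S,r_S),\qquad W_S=\Ar(w_S;5r_S,6r_S).
$$
A dyadic square $S_0$ is \textbf{admissible} if $p,q\notin20B_{S_0}$. Fix such a square, and let $\cS_n$ be the set of its $4^n$ subsquares of generation $n$. Since a circuit cannot be a shortcut for $\pi$, every $S\in\cS_n$ satisfies
\begin{equation}\label{E:W}
\cH(\pi\cap5B_S)\le W_S.
\end{equation}
Constants may depend on $\gamma,p,q,S_0$. When we take expectations, we normalize $h$ on $\partial(21B_{S_0})$. This multiplies all lengths by a single random constant, which does not affect any of our almost sure conclusions.

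For a disc $B$ avoiding $p$ and $q$, define the event
$$
H(B)=\{D(p,B)+D(q,B)\le L\}.
$$
It is increasing in $B$, and it holds if $\pi$ meets $B$. If $\pi$ misses $B$, then $L=D(p,q;\C\setminus B)$. We may therefore replace $L$ by $D(p,q;\C\setminus B)$ in the definition. It follows that $H(B)\in\F_B$, and that $H(B)$ is unchanged when we add a function supported in $B$ to the field.

\begin{prop}\label{P:field}
There is $C$ such that for all $n\ge0$ and every function $F\ge0$ of the restriction of a field to $B(0,20)$,
$$
Z_n(F):=\sum_{S\in\cS_n}\E\big[\m_SF(h^S);\ H(20B_S)\big]\le C\|F\|_6.
$$
Here $\|F\|_6$ is the $L^6$ norm of $F(h^S)$, which does not depend on $S$.
\end{prop}

\begin{proof}
Let $Y_n=\sum_{S\in\cS_n}\E[\m_S;H(B_S)]<\infty$.

\textbf{Step 1.} \qquad We first show that
\begin{equation}\label{E:recursion}
Z_n(F)\le C\|F\|_6\Big(1+\max_{n'<n}Y_{n'}\Big).
\end{equation}
Write $S^i$ for the $i$th ancestor of $S$, and abbreviate $\fh_S=\fh_{B_S}$ and $\F_S=\F_{B_S}$. Define
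$$
O(S)=r_S\sup_{\frac34B_S}|\nabla\fh_S|,\qquad \Xi(S)=r_S\sup_{\frac34B_S}|\nabla(\fh_S-\fh_{S^1})|.
$$
The laws of these variables do not depend on $S$, and they have Gaussian tails by the Borell--TIS inequality. The variable $\Xi(S)$ is independent of $\F_{S^1}$, and $O(S)\le O(S^1)/2+\Xi(S)$.

Fix $S\in\cS_n$. Let $I$ be the least $i\in[7,n]$ with $O(S^i)\le i$, or $\infty$ if there is none. For $i\ge7$ we have $40B_S\subset\frac34B_{S^i}$. On the event $\{O(S^i)\le i\}$, we claim that
\begin{equation}\label{E:three}
\P(I=i\mid\F_{S^i})\le Ce^{-ci^2},\quad \E[\m_S^3\mid\F_{S^i}]\le e^{Ci}\m_{S^i}^3,\quad \E[F(h^S)^3\mid\F_{S^i}]\le C\|F\|_6^3.
\end{equation}
The first bound holds because $I=i>7$ forces $\Xi(S^{i-1})>i/2-1$. For the second, the averages of $h$ on $\partial B_S$ and $\partial B_{S^i}$ differ by $\fh_{S^i}(w_S)-\fh_{S^i}(w_{S^i})\le i$ plus an independent centred Gaussian of variance at most $i\log2$.

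For the third, choose $M\ge1$ with $\P(O(S^i)\le M)\ge1/2$. Let $g,g'$ be values of $\fh_{S^i}$ for which $O(S^i)\le i$ and $O(S^i)\le M$, respectively. Both have gradient at most $M/r_S$ on $40B_S$. Hence on $21B_S$, and up to a constant, $g-g'$ agrees with a function supported in $40B_S$ of bounded Dirichlet norm. Cameron--Martin and Cauchy--Schwarz give
$$
\E[F(h^S)^3\mid\fh_{S^i}=g]^2\le C\,\E[F(h^S)^6\mid\fh_{S^i}=g'].
$$
Averaging over $g'$ proves the third bound.

Since $H(20B_S)\subset H(B_{S^i})\in\F_{S^i}$, H\"older's inequality and \eqref{E:three} give
$$
\E\big[\m_SF(h^S);\ H(20B_S),\ I=i\big]\le Ce^{Ci-ci^2}\|F\|_6\,\E[\m_{S^i};H(B_{S^i})].
$$
If $I=\infty$, then $n<7$ or $O(S_0)>n$. By H\"older's inequality, this event contributes at most $Ce^{Cn-cn^2}\|F\|_6$. Now sum over $S$ and $i$. Each $i$th ancestor is counted $4^i$ times, and \eqref{E:recursion} follows.

\textbf{Step 2.} \qquad It remains to bound $Y_n$. Let $\phi:\C\to[0,1]$ be a fixed smooth bump, rescaled so that it equals $1$ on $3B_S$ and is supported in $4B_S$. Let $E_S$ be the event that
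$$
\Ar(w_S;r_S,2r_S)<A\m_S,\qquad |(h,\phi)_\nabla|\le A,
$$
and that $\Ac(w_S;2r_S,3r_S)$ and $\Ac(w_S;4r_S,5r_S)$ are both at least $\m_S/A$. By \eqref{E:recursion}, we can fix $A$ so large that the events $E_S^c$ contribute at most $\frac12(1+\max_{n'<n}Y_{n'})$ to $Y_n$.

On $E_S\cap H(B_S)$, follow shortest paths from $p$ and from $q$ towards $B_S$ until they meet a circuit in $\A(w_S;r_S,2r_S)$ of length at most $A\m_S$, and join them along it. For the field $h-t\phi$, this path has length at most
$$
L-2(1-e^{-\xi t})\m_S/A+e^{-\xi t}A\m_S.
$$
This is less than $L$ for some $t=t(A)$. The geodesic of $h-t\phi$ must then meet $4B_S$, so it has length at least $\m_S/A$ inside $5B_S$. By \eqref{E:CM2},
$$
\E[\m_S;\ E_S\cap H(B_S)]\le C\,\E\,\cH(\pi\cap5B_S).
$$
The discs $5B_S$, $S\in\cS_n$, have bounded overlap and lie in $5B_{S_0}$. By \eqref{E:W}, the sum over $S$ is at most $C\,\E W_{S_0}<\infty$. Thus $Y_n\le C+\frac12\max_{n'<n}Y_{n'}$, and $Y_n$ is bounded.
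\end{proof}

\section{Constructing separated paths}\label{S:upper}

\subsection{Moving the geodesic off a square}

For a deterministic smooth $f$ supported in $20B_{S_0}$, let $\pi^f$ be the geodesic from $p$ to $q$ for $h+f$. It is almost surely unique by \eqref{E:CM}. Let $S\in\cS_n$ and $1\le J\le n/6$. The functions
$$
\psi_j=\psi_{w_S,8^jr_S},\qquad j=1,\dots,2J,
$$
have disjoint supports. These supports miss $6B_S$ and lie in $5B_{S'}$, where $S'=S^{6J}$. We say that $S$ is \textbf{$(\de,J)$-pinned} if $\pi^f$ meets $B_S$ for every $f$ of the form $\de\sum_{j\in U}\psi_j$ with $U\subset\{1,\dots,2J\}$. Each such $f$ takes values in $[0,\de]$.

\begin{prop}\label{P:pinned}
There are $C$ and $T\ge1$ such that for all $n,J$ as above and all $\de\in(0,1]$,
$$
\sum_{S\in\cS_n}\E\big[W_S;\ S\text{ is $(\de,J)$-pinned}\big]\le C\big((\de J)^{-2}+e^{-J}\big),
$$
and each $S\in\cS_n$ is $(T,J)$-pinned with probability at most $Ce^{-100J}$.
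\end{prop}

\begin{proof}
Let $E_j$ be the event that $(w_S,8^jr_S)$ is $(1,A)$-good. Call $S$ bad if fewer than $J/2$ of these events occur in one of the two blocks $1\le j\le J$ and $J<j\le2J$. By Lemma \ref{L:annuli}, for any $a$ we can choose $A$ so that $S$ is bad with probability at most $C_ae^{-aJ}$.

For $S'\in\cS_{n-6J}$, the variable
$$
F=\sum_{S\in\cS_n,\ S\subset S'}\frac{W_S}{\m_{S'}}\mathbf 1(S\text{ is bad})
$$
is a function of $h^{S'}|_{B(0,20)}$. By Lemma \ref{L:moments} and H\"older's inequality, $\|F\|_6\le C_ae^{C_0J-aJ/12}$, where $C_0$ does not depend on $a$. Fix $a\ge100$ large enough. Proposition \ref{P:field} then gives
\begin{equation}\label{E:bad}
\sum_{S\in\cS_n}\E[W_S;\ S\text{ is bad},\ \pi\cap B_S\ne\emptyset]\le Ce^{-J}.
\end{equation}

Take $T\ge1$ with $e^{\xi T}\ge A$. On $E_j$, the geodesic $\pi^{t\psi_j}$ misses $B_S$ for $t\ge T$. Indeed, it would otherwise cross the annulus $\A(w_S;2\cdot 8^jr_S,3\cdot 8^jr_S)$ twice between two visits to the circuit provided by $E_j$, and the circuit would be a shortcut. This proves the second claim.

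Let $\chi_j(h)$ be the indicator that the pinning condition holds for all $U\subset\{1,\dots,j\}$. Then $\chi_0$ is the indicator that $\pi$ meets $B_S$, and
$$
\chi_j(h)=\chi_{j-1}(h)\,\chi_{j-1}(h+\de\psi_j).
$$
On $E_j$, the sequence $i\mapsto\chi_{j-1}(h+i\de\psi_j)$ vanishes at $i=\lceil T/\de\rceil$. If it starts at $1$, it must therefore step from $1$ to $0$. Hence on $E_j$,
$$
\chi_{j-1}(h)\le\sum_{0\le i<T/\de}(\chi_{j-1}-\chi_j)(h+i\de\psi_j).
$$
Adding a multiple of $\psi_j$ does not change $W_S$, so \eqref{E:CM2} gives
\begin{equation}\label{E:erode}
\E[W_S\chi_{j-1};E_j]\le\frac C\de\,\E[W_S(\chi_{j-1}-\chi_j)].
\end{equation}
Let $v_j=\sum_{S\in\cS_n}\E[W_S\chi_j]$, so that $v_0\le C$ by Proposition \ref{P:field}. Sum \eqref{E:erode} over $S$ and over either block of indices. The right side telescopes. Since $\chi_j$ decreases in $j$, using \eqref{E:bad} we get
$$
v_J\le\frac{Cv_0}{\de J}+Ce^{-J},\qquad v_{2J}\le\frac{Cv_J}{\de J}+Ce^{-J}.
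$$
This proves the first claim when $\de J\ge1$. When $\de J<1$, it follows from $v_{2J}\le v_0$.
\end{proof}

\subsection{Assembling detours}

The next two lemmas are deterministic, and they hold for any geodesic $\pi$ between any two points.

\begin{lemma}\label{L:excursion}
Let $\tau$ be a path from $p$ to $q$ with $D(\tau,\pi[t_1,t_2])\ge\lambda>2\rho>0$. Then $\tau$ has a subpath from a point $y$ to a point $y'$ on which $u\ge\rho$, and such that $D(y,\pi(a))=D(y',\pi(b))=\rho$ for some $a\le t_1-\lambda+\rho$ and $b\ge t_2+\lambda-\rho$.
\end{lemma}

\begin{proof}
If $\tau$ comes within $\rho$ of $\pi(t)$, then $t$ is at distance at least $\lambda-\rho$ from $[t_1,t_2]$. So the times at which $u(\tau)\le\rho$ form two disjoint closed sets, according to whether $t<t_1$ or $t>t_2$. End the subpath at the first time in the second set, and start it at the last earlier time in the first set.
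\end{proof}

A \textbf{$\Delta$-cover} of $[\alpha,\beta]\subset(0,L)$ of size $m$ is a family of pairs $(\tau_i,I_i)$, $1\le i\le m$, with the following properties. The $I_i\subset[0,L]$ are closed intervals which cover $[\alpha,\beta]$, and $\tau_i$ is a path from $p$ to $q$ with $D(\tau_i,\pi(I_i))\ge2\Delta$. The \textbf{cost} of the cover is $\sum_i\exc(\tau_i)$.

\begin{lemma}\label{L:ladder}
Suppose that $\Delta<\eta L/2$, and that $[\eta L/2,L-\eta L/2]$ has a $\Delta$-cover of size $m$ and cost $x$. Then for $\ep=\Delta/(40m^2)$,
$$
\G_{\ep,\eta}(p,q)\le x+3m\Delta.
$$
\end{lemma}

\begin{proof}
Write $[\alpha,\beta]$ for the covered interval, and set $\rho=\Delta/(10m)=4m\ep$. A \textbf{$\rho'$-detour} with base $[a,b]$ is a path $\sigma:[0,l]\to\C$ from $\pi(a)$ to $\pi(b)$ such that
$$
u(\sigma(s))\ge\min(s,\,l-s,\,\rho')\qquad\text{for all }s.
$$
Apply Lemma \ref{L:excursion} to each $\tau_i$, and join the ends of the subpath to $\pi$ by geodesics of length $\rho$. This gives $\rho$-detours $\sigma_i$ with $\exc(\sigma_i)\le\exc(\tau_i)+4\rho$, whose bases $[a_i,b_i]$ contain the $\Delta$-neighbourhoods of the $I_i$.

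Since $8m\rho<\Delta$, some translate of $\Delta\Z$ is at distance at least $2\rho$ from every $a_i$ and $b_i$. Let $[a_i',b_i']$ be the largest subinterval of $[a_i,b_i]$ with endpoints in this grid. These intervals still cover $[\alpha,\beta]$. Starting with $\rho'=\rho$, we repeat the following step.

Discard detours until the cover is minimal, and label the remaining $m'$ detours from left to right. Then $a_{i+1}'\le b_i'<a_{i+2}'$. Let $K_i$ be the segment of $\pi$ between the times $b_i$ and $a_{i+2}$, with the conventions $b_{-1}=b_0=0$ and $a_{m'+1}=a_{m'+2}=L$. Form two paths from $p$ to $q$:
$$
\tau^{\rm odd}=(K_{-1},\sigma_1,K_1,\sigma_3,\dots),\qquad \tau^{\rm even}=(K_0,\sigma_2,K_2,\sigma_4,\dots).
$$
A segment $K_i$ which is traversed backwards has length less than $\Delta$. Hence the two paths have total excess at most $\sum_i\exc(\sigma_i)+2m\Delta$. The segments $K_0,\dots,K_{m'-1}$ are separated by grid points, so they are at mutual distance at least $4\rho$. Also $K_{-1}\subset\pi[0,\alpha]$ and $K_{m'}\subset\pi[\beta,L]$.

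Suppose that there are $y\in\tau^{\rm odd}\cap M_\eta$ and $y'\in\tau^{\rm even}\cap M_\eta$ with $D(y,y')<\ep$. If $u(y),u(y')<\rho'$, then each point is within $\rho$ of a segment $K_i$ of its own path. These two segments are less than $4\rho$ apart, so one of them is $K_{-1}$ or $K_{m'}$. This contradicts $y,y'\in M_\eta$.

Therefore $u(y),u(y')>\rho'-\ep$, and the two points lie on detours $\sigma_i,\sigma_j$ with $i<j$. Follow $\sigma_i$ up to its point, cross to the other point by a geodesic, and follow $\sigma_j$ to its end. The result is a $(\rho'-2\ep)$-detour with base $[a_i,b_j]$ and excess at most $\exc(\sigma_i)+\exc(\sigma_j)+2\ep$. Replace $\sigma_i,\sigma_j$ by this detour, decrease $\rho'$ by $2\ep$, and repeat.

There are fewer than $m$ such replacements, so $\rho'\ge\rho/2>\ep$ throughout. When the procedure stops, the two paths are $\ep$ apart in $M_\eta$. Their total excess is at most $x+4m\rho+2m\ep+2m\Delta\le x+3m\Delta$.
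\end{proof}

\subsection{Cheap covers}

We return to fixed $p,q$. Most of $\pi$ can be avoided with a perturbation of size $O(1/N)$. For the rest, we use larger perturbations at smaller scales.

\begin{prop}\label{P:cover}
Let $N_i\to\infty$ be integers and let $\omega_i>0$ satisfy $\sum_i1/\omega_i<\infty$. Set $\lambda_i=e^{-50\kappa N_i}$. Almost surely, every $[\alpha,\beta]\subset(0,L)$ has, for all large $i$, a $\lambda_i^3$-cover of size $O(1/\lambda_i)$ and cost $o(\omega_i/N_i)$.
\end{prop}

\begin{proof}
Fix an admissible square $S_0$ and $N\ge2$. For $1\le k\le k_*:=\lfloor\log_2N\rfloor$, let
$$
\de_k=2^k/N,\qquad J_k=\lceil2^{-k/4}N\rceil.
$$
Let $\de_{k_*+1}=T$ and $J_{k_*+1}=N$. Put $n_k=6(J_1+\dots+J_k)$, so that $n_{k_*+1}\le50N$. Let $\mathcal P_k$ be the set of $(\de_k,J_k)$-pinned squares in $\cS_{n_k}$, and let $\mathcal P_0=\{S_0\}$.

By Proposition \ref{P:pinned} and Borel--Cantelli, $\mathcal P_{k_*+1}$ is empty for all large $N$. The same proposition shows that
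$$
X_N(S_0):=\sum_{k=1}^{k_*+1}\de_k\sum_{S\in\mathcal P_{k-1}}W_S
$$
satisfies
$$
\E X_N(S_0)\le\frac CN+\frac CN\sum_{k=1}^{k_*}2^k\big(2^{-3k/2}+e^{-N^{3/4}}\big)\le\frac{C'}N.
$$
Hence almost surely $X_{N_i}(S_0)=o(\omega_i/N_i)$, simultaneously for all admissible $S_0$.

Cover $\pi[\alpha,\beta]$ by finitely many admissible squares. Take $N=N_i$ large, $\lambda=\lambda_i$ and $\Delta=\lambda^3$. Given $t\in[\alpha,\beta]$, choose one of these squares $S_0$ containing $\pi(t)$, and a nested sequence of its subsquares containing $\pi(t)$. Let $k\ge1$ be the first index for which the square $S$ of generation $n_k$ is not in $\mathcal P_k$. Then there is a function $f$ with values in $[0,\de_k]$, supported in
$$
V_k=\bigcup_{S'\in\mathcal P_{k-1}}5B_{S'},
$$
such that $\pi^f$ misses $B_S$. By \ref{P:holder}, $D(\pi^f,\pi(t))\ge\lambda$.

Apply Lemma \ref{L:excursion} to $\pi^f$ with $t_1=t_2=t$ and $\rho=2\Delta$. Let $\tau_t$ follow $\pi[0,a]$, a geodesic to $y$, the subpath of $\pi^f$, a geodesic to $\pi(b)$, and $\pi[b,L]$. The interval $I_t=[a+4\Delta,b-4\Delta]$ contains $[t-\lambda/2,t+\lambda/2]$, and $D(\tau_t,\pi(I_t))\ge2\Delta$. Since $f\ge0$, the subpath has $D$-length at most $D_{h+f}(y,y')$. Bounding this distance by the route along $\pi[a,b]$ gives
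$$
\exc(\tau_t)\le C\de_k\Leb\{s\in I_t:\pi(s)\in V_k\}+C\Delta.
$$
Let $t$ range over a $\lambda/2$-net of $[\alpha,\beta]$ with $O(1/\lambda)$ points. For each value of $(S_0,k)$, discard redundant intervals $I_t$, so that their union is unchanged and no point is covered more than twice. By \eqref{E:W}, the resulting cover has cost at most $C\sum_{S_0}X_N(S_0)+O(\lambda^2)$.
\end{proof}

Taking $N_i=2^i$ and $\omega_i=i^2$ and applying Lemma \ref{L:ladder}, we obtain the following.

\begin{corollary}\label{C:tozero}
Almost surely, $\G_{\ep,\eta}(p,q)\to0$ as $\ep\to0$, for all rational $p\ne q$ and all $\eta$.
\end{corollary}

\section{Vanishing of the gap}\label{S:zero}

We work on the part of $\Omega$ where Corollary \ref{C:tozero} holds. The arguments in this section are deterministic.

\begin{lemma}\label{L:split}
For all $p\ne q$ and $\eta>0$, there are simple paths $\tau,\tau'$ from $p$ to $q$ of length at most $D(p,q)+\eta$ with $\cH(\tau\cap\tau')\le\eta$.
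\end{lemma}

\begin{proof}
A path from $p$ to $q$ with excess $e$ spends time at most $2(\eta'L+e)$ outside $M_{\eta'}$. For rational endpoints, Corollary \ref{C:tozero} with $\eta'$ small therefore gives two suitable paths. For general endpoints, use nearby rational points and attach short geodesics at both ends. Finally, pass to simple paths contained in these two paths.
\end{proof}

\begin{lemma}\label{L:avoid}
Let $\pi$ be any geodesic and let $\eta>0$. There is a path $\tau$ with the same endpoints such that $\exc(\tau)\le\eta$, $\cH(\tau\cap\pi)\le\eta$, and $u\le\eta$ on $\tau$.
\end{lemma}

\begin{proof}
Let $\tau$ be a path of finite length with these endpoints, and let $Z$ be the compact set of times at which it lies on $\pi$. Given $\eta'>0$, cover $Z$ by finitely many non-overlapping closed intervals with endpoints in $Z$, each of length at most $\eta'$, and of total length at most $\Leb(Z)+\eta'$.

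On one of these intervals, $\tau$ runs between two points $\pi(a),\pi(b)$ with $a\le b$. If $a=b$, delete this piece. Otherwise, apply Lemma \ref{L:split} to these points with a parameter $\eta''$. Both resulting paths meet $\pi$ only at times in $[a-\eta'',b+\eta'']$, so one of them spends time at most $(b-a+3\eta'')/2$ on $\pi$. Substitute it for the piece of $\tau$.

If $\eta''$ is small, the new path is at most $\eta'$ longer than $\tau$, its new pieces lie within $2\eta'$ of $\pi$, and it spends time at most $\Leb(Z)/2+\eta'$ on $\pi$. Starting from $\tau=\pi$ and repeating this finitely many times proves the lemma.
\end{proof}

To remove the remaining intersections, we use the $n$-arc theorem \cite{Nob32,Why48}. It states that if two points of a locally connected continuum cannot be separated by deleting fewer than $k$ other points, then they are joined by $k$ arcs which are disjoint apart from their endpoints.

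\begin{proof}[Proof of Theorem \ref{T:zero}]
Fix $p\ne q$, a geodesic $\pi$ between them, and $\eta>0$. Choose $\tau_1,\dots,\tau_k$ in turn from Lemma \ref{L:avoid}. For $\tau_j$, use a parameter $\eta_j\le\eta$ so small that $\cH(\tau_i\cap\{u\le\eta_j\})\le2\eta$ for all $i<j$. Let $\nu$ be the restriction of $\cH$ to $\bigcup_i\tau_i$, and let $X=\bigcup_{i<j}(\tau_i\cap\tau_j)$. Then $X$ lies in an open set $U$ with $\nu(U)\le k^2\eta$.

For each $z\in X\setminus\{p,q\}$, use \ref{P:good} to choose a $(k,A_k)$-good pair $(w,\rho)$ with $\rho\le1$, $|z-w|<\rho/2$ and $B(w,5\rho)\subset U\setminus\{p,q\}$. The disc $B(z,7\rho/2)$ is surrounded by $k$ disjoint circuits. It contains $\A(w;2\rho,3\rho)$, which some $\tau_i$ crosses. So each circuit has length at most $A_k\nu(B(z,7\rho/2))$. By the Besicovitch covering theorem, countably many of these discs cover $X\setminus\{p,q\}$ with bounded overlap. Let $\Gamma$ be the union of their circuits and the paths $\tau_i$. Then
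\begin{equation}\label{E:Gamma}
\cH(\Gamma)\le k(L+\eta)+Ck^3A_k\eta.
\end{equation}
Every circuit meets some $\tau_i$, and their lengths are summable. Hence $\Gamma$ is the image of a single path, and so it is a locally connected continuum.

Let $\Sigma\subset\Gamma\setminus\{p,q\}$ have fewer than $k$ points. A point outside $X$ lies on at most one of the $\tau_i$, so some $\tau_i$ meets $\Sigma$ only in $X$. Let $\Gamma_p$ be the path component of $p$ in $\Gamma\setminus\Sigma$, and let $t=\sup\{s:\tau_i(s)\in\Gamma_p\}$.

Suppose that $\tau_i(t)\in\Sigma$. This point is surrounded by $k$ disjoint circuits of $\Gamma$, one of which misses $\Sigma$. The set $\Gamma_p$ has points on both sides of this circuit, so it contains the circuit. But $\tau_i$ meets the circuit after time $t$, which is a contradiction. Thus $\tau_i(t)\notin\Sigma$, and this forces $\tau_i(t)=q\in\Gamma_p$.

The $n$-arc theorem now gives $k$ disjoint arcs in $\Gamma$ from $p$ to $q$. Their total length is at most $\cH(\Gamma)$. Letting $\eta\to0$ in \eqref{E:Gamma} completes the proof.
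\end{proof}

\section{Proofs of applications}\label{S:applications}

\begin{proof}[Proof of Corollary \ref{C:maps}]\quad

1. Up to a constant factor, the Brownian sphere is the unit-area $\sqrt{8/3}$-LQG sphere with its LQG metric \cite{MS20,MS21,GM21}. Embed it with three points sampled from its area measure at $0,1,\infty$. By \cite{AHS17}, on compact subsets of $\C\setminus\{0,1\}$ the field is absolutely continuous with respect to $h$, modulo additive constants. By locality, on every such set \ref{P:good} holds, and Lemma \ref{L:split} holds for sufficiently close pairs of points.

Geodesics from a sampled point share an initial segment \cite{LG10}, so none of $0,1,\infty$ is an interior point of a geodesic. Given a geodesic $\pi$, apply Lemma \ref{L:avoid} to $\pi[\eta,L-\eta]$, and keep the two end segments. The proof of that lemma uses only close pairs of points on this arc. The proof of Theorem \ref{T:zero} then applies, since $X\setminus\{p,q\}$ avoids the marked points.

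2. By \cite{LG13,Mie13} and Skorokhod representation, we may assume that the maps, with distances divided by $n^{1/4}$, converge almost surely to a multiple of the Brownian sphere inside a common compact space. Suppose that the claim fails for pairs $(u_n,v_n)\to(p,q)$ along a subsequence. If $p=q$, then $k$ copies of a geodesic work for large $n$.

If $p\ne q$, take $k$ disjoint paths from $p$ to $q$ with excess at most $\eta/2$. For some $\ep\in(0,\eta/10)$, they are $10\ep$ apart outside the $\eta/2$-neighbourhood of $\{p,q\}$. Divide each path into finitely many pieces of length at most $\ep$, approximate the division points by vertices, and join consecutive vertices by graph geodesics. For large $n$ these paths have the required properties, which is a contradiction.
\end{proof}

\section{The cost of separation}\label{S:lower}

\subsection{Parallel geodesics}

We first turn strong confluence into a local event. Let $0<\zeta<\theta<1/2$ and $U=\A(w;\rho,5\rho)$. Let $\mathsf C(w,\rho)$ be the event that the following hold for every $y\in\partial B(w,3\rho)$, with $B_y=B(y,2\theta\rho)$.
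\begin{enumerate}[label=(\alph*)]
\item The $D(\cdot,\cdot;U)$-diameter of $B_y$ is less than $D(B_y,\partial U)$.
\item If $\sigma,\sigma'$ are $D(\cdot,\cdot;U)$-geodesics with endpoints in $B_y$, such that $\diam\sigma\ge\theta\rho$ and $\sigma$ lies in the Euclidean $\zeta\rho$-neighbourhood of $\sigma'$, then $\sigma$ meets $\sigma'$.
\end{enumerate}
This event is determined by $h|_U$ modulo constants. Under (a), internal geodesics between points of $B_y$ are the same as $D$-geodesics.

\begin{lemma}\label{L:parallel}
We can choose $\theta,\zeta$ to make $\P(\mathsf C(w,\rho))$ arbitrarily close to $1$, uniformly in $w,\rho$. On $\mathsf C(w,\rho)$, a geodesic $\sigma$ which crosses $U$ and lies in the Euclidean $\zeta\rho$-neighbourhood of a geodesic $\sigma'$ must meet $\sigma'$.
\end{lemma}

\begin{proof}
By scaling, take $w=0$ and $\rho=1$. By continuity, (a) holds with probability close to $1$ when $\theta$ is small. Suppose that (a) holds and that (b) fails for pairs $\sigma_n,\sigma_n'$ with $\zeta_n\to0$. Along a subsequence, these converge to geodesics $\sigma\subset\sigma'$, and $\sigma$ is non-degenerate. By \ref{P:strong}, the midpoint of $\sigma$ lies on both $\sigma_n$ and $\sigma_n'$ for large $n$. This is a contradiction, so almost surely on (a), condition (b) holds for all small $\zeta$.

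For the second claim, take $y\in\sigma\cap\partial B(w,3\rho)$. Apply (b) to a segment of $\sigma$ from $y$ to its first exit from $B(y,\theta\rho)$, and to the segment of $\sigma'$ between its first and last visits to $B_y$.
\end{proof}

\subsection{Near ties}

Fix $p\ne q$ and an admissible square $S_0$, as in Section \ref{S:field}. For $\de\le1/2$, a \textbf{$\de$-shadow} is a non-degenerate geodesic $\sigma$ from a point $y$ to a point $y'$ which is disjoint from $\pi$ and satisfies
\begin{equation}\label{E:shadow}
D(p,y)+|\sigma|+D(y',q)\le L+\de|\sigma|.
\end{equation}
In particular, $\Phi\le\de|\sigma|$ on $\sigma$. A square $S$ is \textbf{$\de$-marked} if $B_S$ contains a $\de$-shadow $\sigma$ with $\diam\sigma\ge r_S/4$. Every small enough shadow which meets $S_0$ marks a subsquare of $S_0$: take one which meets $\sigma$ and has side length in $[\diam\sigma,2\diam\sigma)$.

Suppose that $\sigma\subset B_S$ is a shadow. Then \eqref{E:shadow} implies $H(B_S)$. The path in \eqref{E:shadow} meets any circuit in $\A(w_S;5r_S,6r_S)$ both before and after $\sigma$. The portion in between is at most $\de|\sigma|$ longer than the circuit. Consequently,
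\begin{equation}\label{E:shadow-size}
|\sigma|\le2W_S,\qquad\text{and}\qquad D(p,\cdot)\text{ maps $\sigma$ into an interval of length $8W_S$},
\end{equation}
where the interval depends on $S$ but not on $\sigma$.

\begin{prop}\label{P:marked}
There is $C$ such that for all $n\ge0$ and $\de\le1/2$,
$$
\sum_{S\in\cS_n}\E[W_S;\ S\text{ is $\de$-marked}]\le C\de.
$$
\end{prop}

\begin{proof}
Fix $S$, and write $r=r_S$, $W=W_S$ and $H=H(20B_S)$. For $k\ge0$, let $s_k=2^{-k}r/10$ and $\Lambda_k=(w_S+s_k\Z^2)\cap2B_S$. Let $R_k$ be the set of radii $\rho=8^{-j}r$ with $j\ge3$ and $\zeta\rho\ge20s_k$. For $v\in\Lambda_k$, define two events.
\begin{itemize}
\item $\mathsf N(k,v)$: the geodesic $\pi$ misses $B(v,3s_k)$, and $\min_{B(v,s_k)}\Phi\le2\de W$.
\item $\mathsf T(k,v)$: there is $v'\in\Lambda_k$ with $|v-v'|\ge r/10$ such that $\mathsf C(v',\rho)$ fails for all $\rho\in R_k$.
\end{itemize}

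Suppose that $\sigma$ marks $S$. Let $k\ge0$ be least such that some $y\in\sigma$ is at Euclidean distance at least $10s_k$ from $\pi$. Take $v\in\Lambda_k$ within $s_k$ of $y$. Then $\mathsf N(k,v)$ holds by \eqref{E:shadow-size}. We claim that $\mathsf T(k,v)$ also holds. This is trivial if $R_k$ is empty. Otherwise $k\ge1$, so $\sigma$ lies within $20s_k$ of $\pi$. Take $v'\in\Lambda_k$ within $s_k$ of a point of $\sigma$ at distance at least $r/8$ from $y$. Then $\sigma$ crosses $\A(v';\rho,5\rho)$ for each $\rho\in R_k$, and Lemma \ref{L:parallel} proves the claim.

Next fix $k$ and $v$. Let $\phi\ge0$ be a fixed smooth bump, rescaled so that it equals $1$ on $B(v,2s_k)$ and is supported in $B(v,3s_k)$. Let $a_{k,v}=\Ac(v;s_k,2s_k)$. Suppose that $\mathsf N(k,v)$ holds for both $h+t\phi$ and $h+t'\phi$, where $0\le t<t'\le1$. Passing from $t$ to $t'$ leaves $L$ unchanged, and increases $\Phi$ by at least $2\xi(t'-t)a_{k,v}$ throughout $B(v,s_k)$. Therefore
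$$
t'-t\le\frac{\de W}{\xi a_{k,v}}.
$$
Adding $t\phi$ does not affect $W$, $H$ or $\mathsf T(k,v)$. Integrating \eqref{E:CM} over $t\in[0,1]$ thus gives
$$
\E\big[W;\ H\cap\mathsf N(k,v)\cap\mathsf T(k,v)\big]\le\frac\de\xi\,\E\left[\frac{W^2e^{|(h,\phi)_\nabla|}}{a_{k,v}};\ H\cap\mathsf T(k,v)\right].
$$
The sum in the proposition is therefore at most $\de Z_n(F)/\xi$, where
$$
F(h^S)=\sum_{k\ge0}\sum_{v\in\Lambda_k}\frac{W^2e^{|(h,\phi)_\nabla|}}{\m_S\,a_{k,v}}\mathbf 1_{\mathsf T(k,v)}.
$$
By Lemma \ref{L:moments}, each fraction has $L^{12}$ norm at most $Ce^{C_0k}$, where $C_0$ does not depend on $\theta,\zeta$. We have $\#\Lambda_k\le C4^k$ and $\#R_k\ge k/3-C_\zeta$. By Lemmas \ref{L:annuli} and \ref{L:parallel}, for any $a$ we can choose $\theta,\zeta$ so that $\P(\mathsf T(k,v))\le C_a4^ke^{-ak/3}$. For large $a$, H\"older's inequality gives $\|F\|_6<\infty$. Proposition \ref{P:field} completes the proof.
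\end{proof}

\begin{corollary}\label{C:no-cheap}
Almost surely, every point of $\pi\setminus\{p,q\}$ has a neighbourhood which contains no $s^{4\kappa^2}$-shadow of length $s$, for any $s$.
\end{corollary}

\begin{proof}
Fix $S_0$. By Proposition \ref{P:marked}, the sum of $W_S$ over the $2^{-3\kappa n}$-marked squares of $\cS_n$ is almost surely $o(2^{-2\kappa n})$. By \ref{P:holder}, each $W_S$ is at least $c2^{-\kappa n}$, so there are no such squares for large $n$. Again by \ref{P:holder}, a short shadow of length $s$ marks a square with $2^{-n}\ge cs^\kappa$. The claim follows.
\end{proof}

\subsection{The lower bound}

For a path $\tau$ from $p$ to $q$ and $t\in[0,L]$, let $\ell(t)$ be the first time at which $\tau$ is at distance $t$ from $p$, and let $y_t=\tau(\ell(t))$. We have $\Phi(y_t)\le\exc(\tau)$. So as $\exc(\tau)\to0$, every limit point of $y_t$ is the position at time $t$ of a geodesic from $p$ to $q$. When the geodesic is unique, $y_t\to\pi(t)$ uniformly in $t$.

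\begin{prop}\label{P:lower}
Fix $p\ne q$, and sequences $\ep_i\to0$ and $\de_i>0$ with $\sum_i\de_i\log\ep_i^{-1}<\infty$. Almost surely, for every open set $U$ which meets $\pi$, there is $\vartheta>0$ such that the following holds for all large $i$. Any paths $\tau_1,\tau_2$ from $p$ to $q$ with $D(\tau_1\cap U,\tau_2\cap U)\ge\ep_i$ satisfy
$$
\exc(\tau_1)+\exc(\tau_2)>\vartheta\de_i.
$$
\end{prop}

\begin{proof}
Choose $0<\alpha<\beta<L$ with $\pi[\alpha,\beta]\subset U$, and finitely many admissible squares covering a neighbourhood of this arc. Let $\Sigma_i$ be the sum of $W_S$ over their $3\de_i$-marked subsquares of generation at most $2\kappa\log\ep_i^{-1}$. By Proposition \ref{P:marked}, almost surely $\Sigma_i\to0$, for every such finite family.

Let $\vartheta$ be small and $i$ large, and drop the index from $\ep_i,\de_i$. Suppose that $\tau_1,\tau_2$ violate the claim. For either path, the functions
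$$
g(t)=\ell(t)-t,\qquad \tilde g(t)=g(t)+\Phi(y_t)=\ell(t)+D(y_t,q)-L
$$
are non-decreasing with values in $[0,\vartheta\de]$. Extend them by constants outside $[0,L]$. Call $t$ \textbf{calm} if for both paths and all $s>0$,
$$
g(t+s)-g(t-s)\le\de s,\qquad \tilde g(t+s)-\tilde g(t-s)\le\de s.
$$
By the Hardy--Littlewood maximal inequality, the times which are not calm have measure at most $C\vartheta$. For small $\vartheta$, at least half of $[\alpha,\beta]$ is calm.

Fix a calm $t\in[\alpha,\beta]$. The points $y_t$ of the two paths lie in $U$, so they are at least $\ep$ apart. Since $D(y_t,\pi(t))\le2u(y_t)$, one of the paths has $u(y_t)\ge\ep/4$. For that path, set
$$
s=\max\big(\ep/10,\ \Phi(y_t)/(2\de)\big)\le\max(\ep,\vartheta).
$$
Let $\sigma_-$ be a geodesic from $y_{t-s}$ to $y_t$, and $\sigma_+$ a geodesic from $y_t$ to $y_{t+s}$. Both have length in $[s,(1+\de)s]$.

One of them is disjoint from $\pi$. This is clear if $s=\ep/10$. Otherwise, suppose that they pass through $\pi(a)$ and $\pi(b)$, respectively. Then by the triangle inequality,
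\begin{align*}
|\sigma_-|+|\sigma_+|&\ge(a-t+s)+(t-a)+\big(D(y_t,q)-L+b\big)+(t+s-b)\\
&=2s+\Phi(y_t)=2s+2\de s.
\end{align*}
This contradicts $\ell(t+s)-\ell(t-s)\le2s+\de s$.

For $\sigma_+$, the left side of \eqref{E:shadow} is at most $L+\tilde g(t+s)-g(t)$. For $\sigma_-$, it is at most $L+\tilde g(t)-g(t-s)$. Both are at most $L+\Phi(y_t)+\de s\le L+3\de s$. So $y_t$ lies on a $3\de$-shadow of length at least $\ep/10$. This shadow is short and close to $\pi[\alpha,\beta]$, so by \ref{P:holder} it marks one of the squares counted in $\Sigma_i$.

Since $D(p,y_t)=t$, \eqref{E:shadow-size} now gives $(\beta-\alpha)/2\le8\Sigma_i$. This is false for large $i$.
\end{proof}

\section{The gap at all pairs of points}\label{S:all}

We pass from rational endpoints to arbitrary ones with two deterministic consequences of strong confluence. The covering by rational geodesics in the first lemma is known from \cite{BK25}. A time $t\in(0,L)$ is a \textbf{cut time} if all geodesics from $p$ to $q$ agree at $t$.

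\begin{lemma}\label{L:network}
On $\Omega$, let $\pi$ be a geodesic between any points $p\ne q$.
\begin{enumerate}
\item For every $t\in(0,L)$, some rational geodesic contains $\pi[t-\lambda,t+\lambda]$ for some $\lambda>0$.
\item If $(p,q)$ has no bottleneck, then each compact subset of $(0,L)$ contains finitely many cut times. For each cut time $t_0$, there are $\lambda>0$ and geodesics $\pi^-,\pi^+$ from $p$ to $q$ which differ from $\pi$ throughout $[t_0-\lambda,t_0)$ and $(t_0,t_0+\lambda]$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $[\alpha,\beta]\subset(0,L)$. By compactness and \ref{P:strong}, the geodesics from $p$ to $q$ have only finitely many restrictions to $[\alpha,\beta]$. If $\pi'$ is such a geodesic and $I$ is a component of $\{\pi'\ne\pi\}$, then following $\pi'$ on $I$ and $\pi$ elsewhere gives a geodesic. So only finitely many sets $I\cap[\alpha,\beta]$ arise. Their union is the set of non-cut times in $[\alpha,\beta]$, and part 2 follows.

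For $t\in(\alpha,\beta)$ and small $\lambda$, no such $I$ lies in $[t-2\lambda,t+2\lambda]$. This segment of $\pi$ is then the unique geodesic between its endpoints. It is therefore a limit of rational geodesics, and \ref{P:strong} gives part 1.
\end{proof}

\begin{lemma}\label{L:transfer}
On $\Omega$, let $\Gamma$ be a bottleneck for $(p,q)$ which is traversed in the same direction by a geodesic $\pi'$ from $p'$ to $q'$. Let $\Gamma_0$ be a compact arc in the interior of $\Gamma$. There are $e_0>0$ and a neighbourhood $U$ of $\Gamma_0$ with the following property. For every path $\tau$ from $p$ to $q$ with excess $e\le e_0$, there is a path $\tau'$ from $p'$ to $q'$ with $|\tau'|\le D(p',q')+e$ and $\tau'\cap U\subset\tau$.
\end{lemma}

\begin{proof}
Choose distinct points $z_1,z_2,z_3,z_4$ in order along $\Gamma$, with $\Gamma_0$ strictly between $z_2$ and $z_3$. Let $z_-$ be the midpoint of the arc from $z_1$ to $z_2$, and $z_+$ that of the arc from $z_3$ to $z_4$. Both arcs are unique geodesics. Let $x_j$ be the first point of $\tau$ at distance $D(p,z_j)$ from $p$. Then $x_j\to z_j$ as $e\to0$. So by \ref{P:strong}, for small $e$, geodesics from $x_1$ to $x_2$ and from $x_3$ to $x_4$ pass through $z_-$ and $z_+$, respectively.

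Let $\sigma$ follow the first of these geodesics from $z_-$ to $x_2$, then $\tau$ to $x_3$, and then the second geodesic to $z_+$. We have $|\tau|\ge D(p,z_-)+|\sigma|+D(z_+,q)$, and so $|\sigma|\le D(z_-,z_+)+e$. Obtain $\tau'$ from $\pi'$ by substituting $\sigma$ between $z_-$ and $z_+$. The parts of $\tau'$ not taken from $\tau$ stay a fixed distance away from $\Gamma_0$.
\end{proof}

\begin{prop}\label{P:both}
Fix $\ep_i\to0$ and $\omega_i>0$ with $\sum_i1/\omega_i<\infty$ and $\omega_i=O(\log\ep_i^{-1})$. Almost surely, for all $p\ne q$ and all $\eta$,
$$
\G_{\ep_i,\eta}(p,q)=o\big(\omega_i/\log\ep_i^{-1}\big).
$$
If moreover a bottleneck meets the interior of $M_\eta$, then
$$
\liminf_{i\to\infty}\ \omega_i\log(\ep_i^{-1})\,\G_{\ep_i,\eta}(p,q)>0.
$$
\end{prop}

\begin{proof}
Let $N_i=\lfloor\log\ep_i^{-1}/(400\kappa)\rfloor$, so that $\lambda_i^8\ge\ep_i$. Let $\de_i=1/(\omega_i\log\ep_i^{-1})$. We work on the part of $\Omega$ where Propositions \ref{P:cover} and \ref{P:lower} hold for all rational pairs.

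Fix a geodesic $\pi$ from $p$ to $q$. By Lemma \ref{L:network}.1, $\pi[\eta L/2,L-\eta L/2]$ is covered by finitely many compact arcs $\Gamma_0$, each in the interior of an arc shared with a rational geodesic. For each $\Gamma_0$, take the cover that Proposition \ref{P:cover} provides for the rational geodesic, and intersect its intervals with $\Gamma_0$. Its cost tends to $0$. So for large $i$, Lemma \ref{L:transfer} turns its paths into paths from $p$ to $q$ with no greater excess, which still stay $2\lambda_i^3$ away from their intervals. Together, these form a $\lambda_i^3$-cover for $\pi$ of size $O(1/\lambda_i)$ and cost $o(\omega_i/N_i)$. Lemma \ref{L:ladder} gives the first claim.

For the second, choose a bottleneck which lies in the interior of $M_\eta$ and on a rational geodesic. In Lemma \ref{L:transfer}, we may take $U\subset M_\eta$. Two paths of small excess which are $\ep_i$ apart in $M_\eta$ then give two paths between the rational endpoints, with no greater excess, which are $\ep_i$ apart in $U$. Now apply Proposition \ref{P:lower}.
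\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rate}]
If the theorem fails, there are $c>0$ and $\ep_i\le\exp(-2^i)$ such that
$$
\P\big(\log(\ep_i^{-1})\,\G_{\ep_i,\eta}(p,q)\notin[4^{-i},4^i]\big)\ge c\qquad\text{for all }i.
$$
The geodesic from $p$ to $q$ is almost surely unique, so it is a bottleneck. This contradicts Proposition \ref{P:both} with $\omega_i=2^i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:networks}]\quad

1. Apply Proposition \ref{P:both} with $\ep_i=\exp(-2^i)$ and $\omega_i=i^2$, and use monotonicity in $\ep$.

2. Fix a geodesic $\pi$ and a cut time $t_0$, and take $\pi^\pm$ from Lemma \ref{L:network}. Set $b=4\kappa^2+2$. We claim that for all small $s>0$,
\begin{equation}\label{E:repel}
D(\pi(t_0\pm s),\pi^\pm)\ge s^b.
\end{equation}
Suppose that this fails for $\pi^-$, the other case being symmetric. Then $D(\pi(t_0-s),\pi^-(t_0-s))<2s^b$, while $\pi^-(t_0)=\pi(t_0)$. Consider a rational geodesic which agrees with $\pi$ near $\pi(t_0)$. For this geodesic, the segment $\pi^-[t_0-s,t_0-s/2]$ is a $4s^{b-1}$-shadow of length $s/2$. For small $s$, this contradicts Corollary \ref{C:no-cheap}.

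For small $\lambda$, we now build a $\Delta$-cover of $[\eta L/2,L-\eta L/2]$ with $\Delta=\lambda^b/2$. This interval contains finitely many cut times. Away from a fixed neighbourhood of them, compactness lets us use a fixed finite family of geodesics from $p$ to $q$, at no cost. By \eqref{E:repel}, the geodesics $\pi^\pm$ handle the neighbourhood of each cut time $t_0$, except for $[t_0-\lambda,t_0+\lambda]$.

By \ref{P:holder} and \ref{P:good}, there is a circuit of length $O(\lambda^{1/(2\kappa^2)})$ which separates the $D$-ball of radius $2\lambda$ about $\pi(t_0)$ from $p$ and $q$. Diverting $\pi$ along this circuit handles the remaining interval. The cover has bounded size and cost $O(\lambda^{1/(2\kappa^2)})$. Lemma \ref{L:ladder} gives the result for any $c<1/(2\kappa^2b)$.
\end{proof}

\end{document}
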